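\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Utor}{U_{q}(\mathfrak{g}_{\mathrm{tor}})}
\newcommand{\Ubar}{\overline{U}}
\newcommand{\Oaff}{\widehat{\mathcal{O}}_{\mathrm{int}}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Frac}{\operatorname{Frac}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\theoremstyle{definition}
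\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Non-existence and rigidity of coproducts \\ for quantum toroidal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that quantum toroidal algebras are not Hopf algebras. More generally, the quantum affinization of a symmetrizable Kac-Moody algebra has a counital homomorphism to its own tensor square only in finite type. We assume neither coassociativity nor compatibility with any other structure. If the degree operator $q^{d}$ is left out of the toroidal algebra, the conclusion holds for coproducts that respect the horizontal grading.

We also show that the topological coproducts used as substitutes are tightly constrained. Each of them contains a non-zero term for every real root. Each is multiplicative on Drinfeld polynomials and $q$-characters, up to a shift of the spectral parameter which in toroidal types is a multiple of the level. Apart from this shift, the ring structure on the Grothendieck group of $\Oaff$ does not depend on the coproduct.
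\end{abstract}

\tableofcontents

\section{Introduction}

Drinfeld's loop presentation attaches to each symmetrizable Kac-Moody algebra $\s$ its \emph{quantum affinization} $U$. When $\s$ has finite type, $U$ is a quantum affine algebra and hence a Hopf algebra, a fact on which most of its applications rest. When $\s$ is affine, $U$ is a quantum toroidal algebra \cite{GKV95}. It has been an open question whether these, or any other quantum affinizations of infinite type, are Hopf algebras too -- see \cite{H09,La25}.

Several substitutes have been found. The Drinfeld coproduct \cite{H05,Da24} involves infinite sums which can have poles on a tensor product of modules. Hernandez \cite{H05,H07} renormalised these to obtain a fusion product on the category $\Oaff$ of integrable representations. Laurie \cite{La25} conjugated the Drinfeld coproduct by a horizontal--vertical symmetry, and so obtained a genuine tensor product on $\Oaff$ in all untwisted toroidal types. More recently, Negu\c{t} \cite{Ne26} used shuffle algebras to construct topological coproducts for arbitrary $\s$. On the rational side there is the coproduct of Guay-Nakajima-Wendlandt \cite{GNW18} for affine Yangians. Every one of these maps takes values in a completion of the tensor square.

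Laurie found that his tensor product defines the same Grothendieck ring as the fusion product, and suggested that a \emph{true} coproduct might lie behind both \cite[\S6]{La25}. Our main result is that there is none. Here $U$ contains $q^{h}$ for every $h$ in the coweight lattice, and is defined either over $\Qbb(q)$ or over $\Cbb$ with $q$ not a root of unity.

\begin{introthm}
There exist an algebra homomorphism $\Delta : U \to U\otimes U$ and a character $\varepsilon$ of $U$ with $(\varepsilon\otimes\id)\Delta = \id = (\id\otimes\varepsilon)\Delta$ if and only if $\s$ is of finite type.
\end{introthm}

Thus in affine and indefinite types $U$ carries no Hopf algebra, bialgebra or quasi-bialgebra structure whatsoever. The toroidal algebra $\Utor$ of \cite{La25} is defined without the degree operator $q^{d}$. For this version we need $\Delta$ to respect one grading.

\begin{introcor}
In no affine type does $\Utor$ have a counital coproduct that respects the horizontal $\Zbb$--grading. In untwisted types, over $\Qbb(q)$, there is also none that respects the vertical $\Zbb$--grading.
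\end{introcor}

We deduce these statements from results about arbitrary \emph{topological} coproducts. By this we mean counital maps that define tensor products of modules, and are allowed to be infinite in the direction of the root lattice (Definition \ref{defn:top}). The coproducts of \cite{La25} and \cite{Ne26} are examples. It turns out that their infinite sums cannot be avoided.

\begin{introthm}
Let $\Delta$ be a topological coproduct. For every real root $\alpha$, some $\Delta(h_{j,1})$ has a non-zero component of bidegree $(\alpha,-\alpha)$ or $(-\alpha,\alpha)$.
\end{introthm}

The reason is roughly as follows. In a tensor product of two fundamental modules with the same spectral parameter, the loop Cartan generators have a Jordan block just below the highest weight. The Weyl group carries this block to other two dimensional weight spaces. Each has a basis of two elementary tensors, which differ by moving a real root from one factor to the other. A coproduct can only create the Jordan block if it contains a term that makes this move.

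The difficulty is that an unknown coproduct comes with no formulae. We must first prove that it respects weights, which we do by determining the units in a quotient of $U\otimes U$. We must then prove that it multiplies Drinfeld polynomials. For this we treat the lengths of $q$-strings as variables, so that the counit axiom describes the tensor product near length zero. Integrability, together with a Diophantine theorem of Laurent \cite{Lt84}, then determines it for all lengths. This argument also leads to a different explanation for the agreement observed by Laurie.

\begin{introthm}
Every topological coproduct on $\Oaff$ satisfies
\[
\chi_{q}(V\otimes V') = \chi_{q}\big(V_{q^{m(\lambda')}}\big)\cdot\chi_{q}\big(V'_{q^{m'(\lambda)}}\big)
\]
for irreducible $V$ and $V'$ of highest weights $\lambda$ and $\lambda'$. Here subscripts denote spectral shifts, and $m,m'$ are linear forms which vanish on all roots.
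\end{introthm}

The forms $m$ and $m'$ are zero if the Cartan matrix is invertible, and are multiples of the level in affine types. They can always be removed by a central twist. So every topological coproduct, once normalised, gives Hernandez' fusion ring. For their particular coproducts, the multiplicativity of $q$-characters is due to Laurie \cite{La25} and Negu\c{t} \cite{Ne26}.

Several of our tools are borrowed. Treating the length of a Kirillov-Reshetikhin module as a continuous parameter goes back to \cite{HJ12,MY14}. Lemma \ref{lem:transport} is an operator form of the braid group action on $\ell$-weights in \cite{Ch02}. Specialising shuffle elements at $q$-strings, as in Lemma \ref{lem:domain}, is a standard device in that subject. Finally, one term for each real root is the shape of the known formulae for affine Yangians \cite{GNW18}; our point is that such terms are forced.

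\subsection{Future directions}

Three variants of the question are not settled here. The first concerns coproducts on $\Utor$, without $q^{d}$, which respect neither grading. The second concerns the extension of $U$ by a vertical degree operator, in the case where $\Delta$ does not preserve $U$. The third is quantum toroidal $\mathfrak{gl}_{1}$, which has no real roots.

In the positive direction, our rigidity theorem only concerns the Grothendieck ring. One may ask whether the monoidal structure on $\Oaff$ is itself unique, up to reversal and spectral shifts.

\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes notation and defines topological coproducts. In Section \ref{sec:drinfeld} we show that any such coproduct multiplies Drinfeld polynomials, and in Section \ref{sec:roots} that it involves every real root. Section \ref{sec:nonexistence} contains the non-existence theorem. Section \ref{sec:qchar}, which is independent of Sections \ref{sec:roots} and \ref{sec:nonexistence}, treats $q$-characters.

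\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notations}

Let $\s$ be a Kac-Moody algebra with indecomposable Cartan matrix $(a_{ij})_{i,j\in I}$, symmetrized by positive integers $d_{i}$. The simple roots $\alpha_{i}$ are linearly independent, and $\alpha_{j}(\alpha_{i}^{\vee}) = a_{ij}$. The coweight lattice $P^{\vee}$ has a basis consisting of the simple coroots and the scaling elements. Its dual lattice $P$ contains $Q = \bigoplus\Zbb\alpha_{i}$ and $Q^{+} = \bigoplus\Nbb\alpha_{i}$. Choosing fundamental weights $\Lambda_{i}$, we have
\[
P = \bigoplus_{i\in I}\Zbb\Lambda_{i}\oplus P_{0},
\qquad
P_{0} = \{\nu\in P \mid \nu(\alpha_{i}^{\vee}) = 0 \text{ for all } i\}.
\]
Write $W$ for the Weyl group. The real roots are the $w\alpha_{i}$, and there are infinitely many of them unless $\s$ has finite type \cite[Prop. 4.9]{Kac90}.

We work over $\Cbb$, with $q\in\Cbb^{\times}$ not a root of unity, and put $q_{i} = q^{d_{i}}$ and $[n]_{i} = (q_{i}^{n}-q_{i}^{-n})/(q_{i}-q_{i}^{-1})$. Our non-existence results over $\Qbb(q)$ follow by taking $q$ transcendental and extending scalars.

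\subsection{Quantum affinizations}

We follow the conventions of \cite{La25}.

\begin{defn}
The algebra $U$ is generated by $x^{\pm}_{i,m}$, $h_{i,r}$, $q^{h}$ and a central unit $C$, where $i\in I$, $m\in\Zbb$, $r\in\Zbb\setminus\{0\}$ and $h\in P^{\vee}$. The $q^{h}$ multiply as in the group $P^{\vee}$ and commute with every $h_{i,r}$. The remaining relations are
\begin{gather*}
q^{h}x^{\pm}_{i,m}q^{-h} = q^{\pm\alpha_{i}(h)}x^{\pm}_{i,m},
\qquad
[h_{i,r},h_{j,s}] = \delta_{r+s,0}\frac{[ra_{ij}]_{i}}{r}\,\frac{C^{r}-C^{-r}}{q_{j}-q_{j}^{-1}},
\\
[h_{i,r},x^{\pm}_{j,m}] = \pm\frac{[ra_{ij}]_{i}}{r}\,C^{\frac{r\mp|r|}{2}}x^{\pm}_{j,r+m},
\qquad
[x^{+}_{i,m},x^{-}_{j,l}] = \delta_{ij}\frac{C^{-l}\phi^{+}_{i,m+l}-C^{-m}\phi^{-}_{i,m+l}}{q_{i}-q_{i}^{-1}},
\\
x^{\pm}_{i,m+1}x^{\pm}_{j,l}-q_{i}^{\pm a_{ij}}x^{\pm}_{j,l}x^{\pm}_{i,m+1}
= q_{i}^{\pm a_{ij}}x^{\pm}_{i,m}x^{\pm}_{j,l+1}-x^{\pm}_{j,l+1}x^{\pm}_{i,m},
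\end{gather*}
together with the affine $q$-Serre relations, for $i\neq j$ and $b = 1-a_{ij}$,
\[
\sum_{\sigma\in S_{b}}\sum_{n=0}^{b}(-1)^{n}\begin{bmatrix}b\\n\end{bmatrix}_{i}
x^{\pm}_{i,m_{\sigma(1)}}\cdots x^{\pm}_{i,m_{\sigma(n)}}\,x^{\pm}_{j,m}\,x^{\pm}_{i,m_{\sigma(n+1)}}\cdots x^{\pm}_{i,m_{\sigma(b)}} = 0.
\]
Here $k_{i} = q^{d_{i}\alpha_{i}^{\vee}}$ and
\[
\phi_{i}^{\pm}(z) = \sum_{r\geq0}\phi^{\pm}_{i,\pm r}z^{\pm r} = k_{i}^{\pm1}\exp\Big(\pm(q_{i}-q_{i}^{-1})\sum_{r>0}h_{i,\pm r}z^{\pm r}\Big),
\]
with all other $\phi^{\pm}_{i,r}$ equal to zero.
\end{defn}

Let $U'$ be the subalgebra generated by the $x^{\pm}_{i,m}$, $h_{i,r}$, $k_{i}^{\pm1}$ and $C^{\pm1}$. For affine $\s$ this is $\Utor$. Both algebras are graded by $Q$, with $x^{\pm}_{i,m}$ of weight $\pm\alpha_{i}$, and we write $U_{\gamma}$ and $U'_{\gamma}$ for the graded pieces. They also carry the \emph{vertical} $\Zbb$--grading, in which $x^{\pm}_{i,m}$ has degree $m$ and $h_{i,r}$ has degree $r$. In affine types, the \emph{horizontal} $\Zbb$--grading is the coefficient of $\alpha_{0}$ in the weight.

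There is a triangular decomposition $U\cong U^{-}\otimes U^{0}\otimes U^{+}$, where $U^{0}$ is generated by the $q^{h}$, $h_{i,r}$ and $C^{\pm1}$ \cite{H05}. It gives a linear projection $\pi : U_{0}\to U^{0}$ whose kernel lies in $\sum U x^{+}_{i,m}$. From now on $\varepsilon$ denotes the trivial character, which kills the $x^{\pm}_{i,m}$ and $h_{i,r}$ and sends $q^{h}$ and $C$ to $1$. Note that $\varepsilon\pi = \varepsilon$ on $U_{0}$.

\subsection{\texorpdfstring{$\ell$}{l}-highest weight theory}

The category $\Oaff$ consists of the $U$-modules $M = \bigoplus_{\mu\in P}M_{\mu}$ such that
\begin{itemize}
\item $C$ acts by $1$, and the $x^{\pm}_{i,0}$ act locally nilpotently,
\item the weight spaces are finite dimensional, and the weights lie in finitely many cones $\lambda-Q^{+}$.
\end{itemize}
The weight multiplicities of such a module are $W$-invariant. For $c\in\Cbb^{\times}$, let $M_{c}$ be the twist of $M$ by the automorphism that multiplies elements of vertical degree $r$ by $c^{r}$.

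We say that $M$ has \emph{top weight} $\lambda$ if its weights lie in $\lambda-Q^{+}$ and $M_{\lambda} = \Cbb v$ is a line. We do not require $v$ to generate $M$. By \cite{CP91}, the eigenvalues of $\phi_{i}^{\pm}(z)$ on $v$ are then the expansions at $0$ and $\infty$ of
\begin{equation}\label{eq:drinfeld}
\psi_{i}(z) = q_{i}^{\deg P_{i}}\frac{P_{i}(q_{i}^{-1}z)}{P_{i}(q_{i}z)},
\end{equation}
for unique \emph{Drinfeld polynomials} $\Pcal = (P_{i})_{i\in I}$ with $P_{i}(0) = 1$ and $\deg P_{i} = \lambda(\alpha_{i}^{\vee})$. Every such pair $(\lambda,\Pcal)$ comes from a unique irreducible object $V(\lambda,\Pcal)$, and these exhaust the irreducibles \cite{H05}. Twisting by $c$ replaces $\Pcal(z)$ with $\Pcal(cz)$.

The \emph{fundamental module} $V_{i}(a)$ has $\lambda = \Lambda_{i}$ and $P_{i}(z) = 1-az$. The \emph{string} of colour $i$, length $n$ and parameter $a$ is the polynomial $\prod_{r=1}^{n}(1-q_{i}^{1-2r}az)$. As a factor of $P_{i}$, it contributes to $\psi_{i}(z)$ the factor
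\begin{equation}\label{eq:string}
q_{i}^{n}\,\frac{1-q_{i}^{-2n}az}{1-az}.
\end{equation}

\begin{lem}\label{lem:hankel}
Let $M$ have top weight $\lambda$, and let $\Phi_{n}$ be the eigenvalue of $\phi^{+}_{i,n}-\phi^{-}_{i,n}$ on $M_{\lambda}$. The matrix $(\Phi_{m+l})_{m,l\in\Zbb}$ has rank at most $\dim M_{\lambda-\alpha_{i}}$, with equality if $M$ is irreducible. This rank is the number of poles of $\psi_{i}$, counted with multiplicity.
\end{lem}
\begin{proof}
The bound follows from
\begin{equation}\label{eq:hankel}
(q_{i}-q_{i}^{-1})\,x^{+}_{i,m}x^{-}_{i,l}\,v = \Phi_{m+l}\,v.
\end{equation}
If $M$ is irreducible then $M_{\lambda-\alpha_{i}}$ is spanned by the $x^{-}_{i,l}v$, and none of its non-zero vectors is killed by every $x^{+}_{i,m}$. This gives equality. Lastly, the rank is the least degree of a non-zero polynomial that annihilates $\sum\Phi_{n}z^{n}$, and this polynomial is the denominator of $\psi_{i}$.
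\end{proof}

The $q$-character $\chi_{q}(M)$ is the formal sum of the generalised eigenvalues $(\mu,\Psi)$ of $U^{0}$ on $M$, counted with multiplicity. These multiply by $(\mu,\Psi)(\mu',\Psi') = (\mu+\mu',\Psi\Psi')$. We have $\chi_{q}(M) = \sum_{V}[M:V]\,\chi_{q}(V)$, where $V$ runs over the irreducibles and $[M:V]$ is the composition multiplicity. This sum is finite in each weight, and determines its coefficients \cite{H05}.

The next lemma is well known, and is only needed in Section \ref{sec:qchar}.

\begin{lem}\label{lem:generic}
Let $V$ and $V'$ be irreducible. For all but countably many $c\in\Cbb^{\times}$, the product $\chi_{q}(V_{c})\chi_{q}(V')$ is the $q$-character of an irreducible module.
\end{lem}
\begin{proof}
On each weight space, $\phi_{i}^{\pm}(z)$ are the expansions of an invertible rational function $\phi_{i}(z)$. Moreover $x_{i}^{\pm}(z) = \sum_{m}x^{\pm}_{i,m}z^{m}$ is a finite combination of delta functions and their derivatives \cite[Prop. 3.6]{GTL16}. Call a point \emph{singular} for a module if on some weight space it is a pole of some $\phi_{i}(z)^{\pm1}$, or supports one of these delta functions. For all but countably many $c$, the modules $V_{c}$ and $V'$ have no common singular point. The Drinfeld coproduct \cite{H07,Da24}
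\begin{gather*}
x_{i}^{+}(z)\mapsto x_{i}^{+}(z)\otimes1+\phi_{i}(z)\otimes x_{i}^{+}(z),
\qquad
x_{i}^{-}(z)\mapsto 1\otimes x_{i}^{-}(z)+x_{i}^{-}(z)\otimes\phi_{i}(z),
\\
\phi_{i}(z)\mapsto\phi_{i}(z)\otimes\phi_{i}(z)
\end{gather*}
then defines a module structure on $V_{c}\otimes V'$, whose $q$-character is the required product.

Suppose that a weight vector is killed by all $x_{i}^{+}(z)$. The two summands above have disjoint supports, so each of them kills it. Since $\phi_{i}(z)\otimes1$ is invertible on the support of the second, the vector is killed by all $x^{+}_{i,m}\otimes1$ and $1\otimes x^{+}_{i,m}$. It therefore lies in the top weight space. The same argument, applied to the transposes of the $x_{i}^{-}(z)$, shows that this space generates the module. Hence the module is irreducible.
\end{proof}

\subsection{Topological coproducts}

Let $\Ccal$ be a class of objects of $\Oaff$ that contains all of the irreducibles.

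\begin{defn}\label{defn:top}
A \emph{topological coproduct} on $\Ccal$ is a family of linear maps $\Delta_{\beta} : U'_{\gamma}\to U_{\gamma-\beta}\otimes U_{\beta}$, for $\beta,\gamma\in Q$, such that
\begin{itemize}
\item $(\id\otimes\varepsilon)\Delta_{0}(x) = x = (\varepsilon\otimes\id)\Delta_{\gamma}(x)$ for all $x\in U'_{\gamma}$,
\item for all $V,V'\in\Ccal$, the operators $\Delta(x) = \sum_{\beta}\Delta_{\beta}(x)$ and $q^{h}\otimes q^{h}$ define a $U$-module structure on $V\otimes V'$ in which $C$ acts by $1$.
\end{itemize}
\end{defn}

Each $\Delta_{\beta}(x)$ is a finite sum of elementary tensors, and on a given vector of $V\otimes V'$ only finitely many $\beta$ contribute. We do not assume coassociativity. The weight multiplicities of $V\otimes V'$ are $W$-invariant and its weights are bounded above, so the $x^{\pm}_{i,0}$ act locally nilpotently. Hence $V\otimes V'$ lies in $\Oaff$.

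\begin{eg}
The coproduct $\Delta^{\psi}_{u}$ of \cite{La25}, with $u$ specialised, is a topological coproduct on $\Oaff$. The coproducts of \cite{Ne26} give topological coproducts on the class of modules that factor through the algebra $\Ubar$ of Section \ref{subsec:units}. The Drinfeld coproduct is not an example, since it has infinitely many terms of the same weight.
\end{eg}

\section{Drinfeld polynomials of tensor products}\label{sec:drinfeld}

\subsection{Main result}

Fix a topological coproduct $\Delta$ on $\Ccal$.

\begin{thm}\label{thm:drinfeld}
There exist group homomorphisms $m_{i},m'_{i} : P\to\Zbb$ $(i\in I)$ with the following property. If $V,V'\in\Ccal$ have top weights $\lambda,\lambda'$ and Drinfeld polynomials $\Pcal,\Pcal'$, then $V\otimes V'$ has top weight $\lambda+\lambda'$ and Drinfeld polynomials
\[
P_{i}\big(q^{m_{i}(\lambda')}z\big)\,P'_{i}\big(q^{m'_{i}(\lambda)}z\big)\qquad(i\in I).
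\]
\end{thm}

The proof uses the following case of the Mordell-Lang conjecture.

\begin{thm}[{\cite{Lt84}}]\label{thm:laurent}
Let $Z$ be an irreducible closed subvariety of $(\Cbb^{\times})^{n}$, and let $\Gamma\leq(\Cbb^{\times})^{n}$ be a finitely generated subgroup. If $Z\cap\Gamma$ is Zariski dense in $Z$, then $Z$ is a translate of a subtorus.
\end{thm}

\subsection{Proof of Theorem \ref{thm:drinfeld}}

An element $x\in U'_{0}$ acts on the top weight space of $V\otimes V'$ by $(\pi\otimes\pi)\Delta_{0}(x)$, since every other $\Delta_{\beta}(x)$ kills this space. The answer thus depends only on $(\lambda,\Pcal)$ and $(\lambda',\Pcal')$, and we may take both modules to be irreducible. We proceed in five steps.
\begin{enumerate}
\item Let the lengths of the strings in $\Pcal$ and $\Pcal'$ vary.
\item Show that $\psi_{i}(z)$ is a rational function of bounded degree over the whole family.
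\item Label its poles and zeros by expanding around length zero.
\item Use integrability to find the ratio between each pole and its zero.
\item Deduce that the poles are monomials.
\end{enumerate}

\medskip\noindent\textbf{Step 1.}
Fix a finite set $S = S_{1}\sqcup S_{2}$, and a colour $i(s)\in I$ for each $s\in S$. Take $a_{s}\in\Cbb^{\times}$, $n_{s}\in\Nbb$ and $\nu_{1},\nu_{2}\in P_{0}$. For $e = 1,2$ let $V^{(e)}$ be the irreducible module with top weight
\[
\lambda_{e} = \nu_{e}+\sum_{s\in S_{e}}n_{s}\Lambda_{i(s)},
\]
whose Drinfeld polynomials are the products of the strings of colour $i(s)$, length $n_{s}$ and parameter $a_{s}$ over $s\in S_{e}$.

Let $t$ be the tuple consisting of all $t_{s} = q^{n_{s}}$, together with $q^{n}$ for each coordinate $n$ of $\nu_{1}$ or $\nu_{2}$ in a fixed basis of $P_{0}$. The set $\Tcal$ of tuples that arise is Zariski dense in a torus $T$, because $q$ is not a root of unity.

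Now regard $a$ and $t$ as variables, and put $R = \Cbb[a^{\pm1},t^{\pm1}]$. Let $\m_{e}\subset R$ be the ideal generated by the $\tau-1$, for $\tau$ a coordinate of $t$ that belongs to the $e$-th module. Put $\m = \m_{1}+\m_{2}$. By (\ref{eq:string}), the action of $U^{0}$ on the top weight space of $V^{(e)}$ is the specialisation of a homomorphism $\chi_{e} : U^{0}\to R$. Moreover $\chi_{e}\equiv\varepsilon$ modulo $\m_{e}$.

Fix $i\in I$, and write $d = d_{i}$, $S(i) = \{s\in S\mid i(s) = i\}$ and $N = |S(i)|$. The eigenvalues of $\phi_{i}^{\pm}(z)$ on the top weight space of $V^{(1)}\otimes V^{(2)}$ are the specialisations of
\[
\Psi^{\pm}(z) = (\chi_{1}\pi\otimes\chi_{2}\pi)\,\Delta_{0}\big(\phi_{i}^{\pm}(z)\big)\in R[[z^{\pm1}]].
\]
These series have constant terms $\kappa^{\pm1}$, where $\kappa = \prod_{s\in S(i)}t_{s}^{d}$.

For a coefficient $\phi$ of $\phi_{i}^{\pm}(z)$, the counit axiom gives
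\[
(\pi\otimes\pi)\Delta_{0}(\phi)\in\phi\otimes1+1\otimes\phi-\varepsilon(\phi)+\ker\varepsilon\otimes\ker\varepsilon.
\]
Hence $\Psi^{+}\equiv\psi^{(1)}+\psi^{(2)}-1\equiv\psi^{(1)}\psi^{(2)}$ modulo $\m_{1}\m_{2}$, where $\psi^{(e)} = \chi_{e}(\phi_{i}^{+}(z))$. That is,
\begin{equation}\label{eq:counit}
\kappa^{-1}\Psi^{+}(z)\equiv\prod_{s\in S(i)}\frac{1-t_{s}^{-2d}a_{s}z}{1-a_{s}z}\mod\m_{1}\m_{2}.
\end{equation}

\medskip\noindent\textbf{Step 2.}
By Lemma \ref{lem:hankel} and (\ref{eq:string}), the weight space $\lambda_{1}+\lambda_{2}-\alpha_{i}$ of $V^{(1)}\otimes V^{(2)}$ has dimension at most $N$. Write $\Psi^{+}-\Psi^{-} = \sum\Phi_{n}z^{n}$. By the same lemma, the minors of size $N+1$ in $(\Phi_{m+l})$ vanish for all $a$ and all $t\in\Tcal$. They therefore vanish in $R$.

It follows that a non-zero polynomial over $\Frac R$ of degree at most $N$ annihilates $\Psi^{+}-\Psi^{-}$. So $\Psi^{\pm}$ are the expansions at $0$ and $\infty$ of a single rational function
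\[
\kappa\,Y(z)/X(z),
\]
where $X$ and $Y$ are coprime, $X(0) = Y(0) = 1$ and $\deg X = \deg Y\leq N$.

We claim that $X,Y\in R[z]$, and that their leading coefficients are units. Take the valuation attached to any prime element of $R$, and extend it to a splitting field of $X$. As $\Psi^{\pm}$ have coefficients in $R$, they converge for $|z|<1$ and $|z|>1$ respectively. So every root of $X$ has absolute value $1$. Since $R$ is a unique factorisation domain, this proves the claim for $X$. The claim for $Y$ follows, because $Y = \kappa^{-1}X\Psi^{+}$ and the leading coefficients differ by $\kappa^{-2}$.

\medskip\noindent\textbf{Step 3.}
Expanding (\ref{eq:counit}) to first order gives
\begin{equation}\label{eq:firstorder}
\frac{Y(z)}{X(z)}\equiv1+\sum_{s\in S(i)}2d\,(t_{s}-1)\frac{a_{s}z}{1-a_{s}z}\mod\m^{2}.
\end{equation}
Let $\overline{X}$ be the reduction of $X$ modulo $\m$, which is also that of $Y$. Multiply (\ref{eq:firstorder}) by $X$ and take the coefficient of $t_{s}-1$. We find that $\overline{X}(z)\,a_{s}z/(1-a_{s}z)$ is a polynomial in $z$, for each $s\in S(i)$. Hence $\deg X = N$ and $\overline{X} = \prod_{s\in S(i)}(1-a_{s}z)$.

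Let $\widehat{R}$ be the ring of power series in the coordinates of $t-1$, with coefficients in $\Cbb(a)$. By Hensel's lemma,
\[
X = \prod_{s\in S(i)}(1-x_{s}z),\qquad Y = \prod_{s\in S(i)}(1-y_{s}z)
\]
for elements $x_{s},y_{s}\in\widehat{R}$ with $x_{s}\equiv y_{s}\equiv a_{s}$ modulo $\m$. Comparing with (\ref{eq:firstorder}), the ratio $r_{s} = y_{s}/x_{s}$ satisfies
\begin{equation}\label{eq:ratio}
r_{s}\equiv1-2d\,(t_{s}-1)\mod\m^{2}.
\end{equation}

\medskip\noindent\textbf{Step 4.}
We now show that $r_{s} = t_{s}^{-2d}$. The monic polynomial
\[
G(u) = \prod_{s,s'\in S(i)}\big(u-y_{s'}/x_{s}\big)
\]
lies in $R[u]$ and has unit constant term, by Step 2. Factor it as $G = G_{0}G_{1}$, where $G_{0}$ is the product of those monic irreducible factors that do not involve $a$. For $s\neq s'$ we have $y_{s'}/x_{s}\equiv a_{s'}/a_{s}$ modulo $\m$, while $G_{0}$ reduces to a monic element of $\Cbb[u]$. So these ratios are not roots of $G_{0}$, and
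\begin{equation}\label{eq:G0}
G_{0}\ \text{ divides }\ \prod_{s\in S(i)}(u-r_{s}).
\end{equation}

Let $g$ be a monic irreducible factor of $G_{1}$, and expand it as a Laurent polynomial in $a$. Its coefficients are coprime in $\Cbb(t)[u]$, since a monic common factor of positive degree would have to equal $g$. They thus have no common root when $t$ lies outside a proper closed subset of $T$. Remove these subsets from $\Tcal$, for all $g$, to obtain a dense set $\Tcal'$. For any $t\in\Tcal'$ and $j\in\Zbb$, the Laurent polynomial $a\mapsto G_{1}(a,t,q^{j})$ is then non-zero. Given $t\in\Tcal'$, we may therefore choose $a$ such that $G_{1}(a,t,u)$ has no root in $q^{\Zbb}$.

At the point $(a,t)$, the function $\kappa Y/X$ has the form (\ref{eq:drinfeld}) because $V^{(1)}\otimes V^{(2)}$ lies in $\Oaff$. So the roots of $X$ and of $Y$ have the same image, as multisets, in $\Cbb^{\times}/q^{\Zbb}$. Matching them up produces $N$ linear factors of $G(a,t,u)$ with roots in $q^{\Zbb}$. By our choice of $a$, their product divides $G_{0}(t,u)$. Together with (\ref{eq:G0}), this shows that $G_{0} = \prod_{s}(u-r_{s})$, and that \emph{every} root of $G_{0}(t,u)$ lies in $q^{\Zbb}$ whenever $t\in\Tcal'$.

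Each irreducible component of the hypersurface $\{G_{0} = 0\}\subset T\times\Cbb^{\times}$ is finite and surjective over $T$. Its points above $\Tcal'$ are thus dense in it, and they have all of their coordinates in $q^{\Zbb}$. By Theorem \ref{thm:laurent} the component is a translate of a subtorus. Hence $r_{s}$ satisfies an equation
\[
r_{s}^{\,p}\,t^{\mathbf{n}} = c
\]
for some integer $p\neq0$, monomial $t^{\mathbf{n}}$ and constant $c$. Now (\ref{eq:ratio}) forces $c = 1$ and $t^{\mathbf{n}} = t_{s}^{2dp}$. So $r_{s}t_{s}^{2d}$ is a root of unity congruent to $1$ modulo $\m$, and it must equal $1$.

\medskip\noindent\textbf{Step 5.}
Suppose that $t_{s}^{2d}y_{s'} = x_{s''}$. Reducing modulo $\m$ gives $s'' = s'$, and Step 4 then gives $s' = s$. So the greatest common divisor of $X(z)$ and $Y(t_{s}^{2d}z)$ is $1-x_{s}z$, and $x_{s}\in\Frac R$. By Step 2 it is a unit of $R$. Since $x_{s}\equiv a_{s}$ modulo $\m$, it equals $a_{s}$ times a monomial in $t$. We have shown that
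\[
\Psi^{+}(z) = \prod_{s\in S(i)}t_{s}^{d}\,\frac{1-t_{s}^{-2d}x_{s}z}{1-x_{s}z}.
\]

Take $s\in S_{1}$. Reducing (\ref{eq:counit}) modulo $\m_{2}$ shows that $x_{s}/a_{s}$ only involves coordinates that belong to $V^{(2)}$. Let $\tau$ be one of these. Its exponent is unchanged if we set every coordinate other than $t_{s}$ and $\tau$ equal to $1$, which deletes all of the other strings. So the exponent depends only on $i$ and on the basis vector of $P$ to which $\tau$ corresponds.

Hence $x_{s}$ specialises to $q^{m_{i}(\lambda_{2})}a_{s}$ for a homomorphism $m_{i} : P\to\Zbb$ that does not depend on $S$. In the same way $x_{s}$ specialises to $q^{m'_{i}(\lambda_{1})}a_{s}$ for $s\in S_{2}$. Every Drinfeld polynomial is a product of strings of length one, so the theorem follows. \qed

\section{Real roots and infinite sums}\label{sec:roots}

We keep the topological coproduct $\Delta$ of the previous section.

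\begin{thm}\label{thm:roots}
For every real root $\alpha$ there exists $j\in I$ such that $\Delta_{\alpha}(h_{j,1})$ or $\Delta_{-\alpha}(h_{j,1})$ is non-zero.
\end{thm}

Let $H$ be the span of the $h_{j,1}$ over $j\in I$. The following lemma moves the action of $H$ across a simple reflection.

\begin{lem}\label{lem:transport}
Let $M\in\Oaff$, and suppose that $M_{\mu}\neq0$ and $M_{\mu+\alpha_{j}} = 0$. Then there is a linear isomorphism $F : M_{\mu}\to M_{s_{j}\mu}$ such that for every $h\in H$ we have $Fh = h'F$ for some $h'\in H$.
\end{lem}
\begin{proof}
Write $e = x^{+}_{j,0}$, $f = x^{-}_{j,0}$ and $f_{1} = x^{-}_{j,1}$. Integrability implies that $n = \mu(\alpha_{j}^{\vee})$ is non-negative, that $F = f^{n}$ is an isomorphism, and that $M_{s_{j}\mu-\alpha_{j}} = 0$. The elements $h_{l,1}-[a_{lj}]_{l}[2]_{j}^{-1}h_{j,1}$ commute with $f$, and they span $H$ together with $h_{j,1}$. So it is enough to treat $h = h_{j,1}$.

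On $M$ we have $[h,f] = -[2]_{j}f_{1}$ and $f_{1}f = q_{j}^{-2}ff_{1}$. Therefore
\[
hf^{n} = f^{n}h-[2]_{j}\,q_{j}^{1-n}\,[n]_{j}\,f^{n-1}f_{1}.
\]
For $v\in M_{\mu}$ we have $f^{n}f_{1}v = 0$. Applying $e$ to this, and using $[e,f_{1}] = k_{j}h$ and $ev = 0$, gives
\[
[n]_{j}\,f^{n-1}f_{1}v = q_{j}^{n}f^{n}hv.
\]
(For $n = 0$ the terms containing $[n]_{j}$ are read as zero.) Combining the two identities yields $hFv = -q_{j}^{2}Fhv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
We may assume that $\alpha = w\alpha_{i}$ is positive. By Theorem \ref{thm:drinfeld}, we can choose $a,b\in\Cbb^{\times}$ such that
\[
M = V\otimes V',\qquad V = V_{i}(a),\quad V' = V_{i}(b)
\]
has Drinfeld polynomial $P_{i}(z) = (1-z)^{2}$. Its top weight is $\lambda = 2\Lambda_{i}$, and we let $v$ span $M_{\lambda}$.

We first show that $h_{i,1}$ is not diagonalisable on $M_{\lambda-\alpha_{i}}$. Let $\theta$ be its eigenvalue on $v$, and put $Z = (\theta-h_{i,1})/[2]_{i}$. Then $x^{-}_{i,m}v = Z^{m}x^{-}_{i,0}v$ for all $m\geq0$. If $Z$ were diagonalisable, then by (\ref{eq:hankel}) the sequence $(\Phi_{m})_{m>0}$ would be a linear combination of geometric sequences. But $\psi_{i}(z)$ has a double pole, so $\Phi_{m} = (A+Bm)q_{i}^{m}$ with $B\neq0$.

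Next, take a reduced expression $w = s_{j_{p}}\cdots s_{j_{1}}$, and put $w_{r} = s_{j_{r}}\cdots s_{j_{1}}$ and $\mu_{r} = w_{r}(\lambda-\alpha_{i})$. The root $\beta = w_{r}^{-1}\alpha_{j_{r+1}}$ is positive and $w\beta$ is negative, so $\beta\neq\alpha_{i}$. Hence $\lambda-\alpha_{i}+\beta$ does not lie in $\lambda-Q^{+}$. Applying $w_{r}$, we see that $\mu_{r}+\alpha_{j_{r+1}}$ is not a weight of $M$. So Lemma \ref{lem:transport} applies at every step. It provides some $h\in H$ that is not diagonalisable on $M_{\mu_{p}}$.

By Lemma \ref{lem:hankel} and the $W$-invariance of weight multiplicities,
\[
M_{\mu_{p}} = \big(V_{w\Lambda_{i}-\alpha}\otimes V'_{w\Lambda_{i}}\big)\oplus\big(V_{w\Lambda_{i}}\otimes V'_{w\Lambda_{i}-\alpha}\big),
\]
and both summands are one dimensional. The only components of $\Delta(h)$ that can map one summand to the other are $\Delta_{\pm\alpha}(h)$. If both vanished then $h$ would be diagonal on $M_{\mu_{p}}$, which is a contradiction.
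\end{proof}

\section{Non-existence of coproducts}\label{sec:nonexistence}

\subsection{Main results}

A \emph{counital coproduct} on an algebra $A$ is an algebra homomorphism $\Delta : A\to A\otimes A$ for which some character $\eta$ of $A$ satisfies $(\eta\otimes\id)\Delta = \id = (\id\otimes\eta)\Delta$.

\begin{thm}\label{thm:main}
The algebra $U$ has a counital coproduct if and only if $\s$ is of finite type.
\end{thm}

\begin{cor}\label{cor:toroidal}
Let $\s$ be affine. Then $\Utor = U'$ has no counital coproduct that respects the horizontal grading. If $\s$ is untwisted and the ground field is $\Qbb(q)$, then it also has none that respects the vertical grading.
\end{cor}

\begin{rmk}
A Hopf structure in types $A_{1}^{(1)}$ and $A_{2}^{(1)}$ is reported in \cite{JZ22}. As we understand that work, the structure is defined on an algebra with a reduced presentation which surjects onto $\Utor$. By Corollary \ref{cor:toroidal}, no such coproduct that respects the horizontal grading can descend to $\Utor$.
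\end{rmk}

To apply Theorem \ref{thm:roots}, we must show that a counital coproduct respects weights. This will follow from the fact that each $q^{h}$ is a unit.

\subsection{Units of the tensor square}\label{subsec:units}

Let $J$ be a finite set of colours, and let $\zeta_{ij}(x)$ $(i,j\in J)$ be non-zero rational functions whose only pole in $\Cbb^{\times}$, if any, is at $x = 1$. Consider rational functions in finitely many coloured variables $z_{a}$. We require them to be symmetric in the variables of each colour, and to have poles only along the hyperplanes $z_{a} = 0$ and $z_{a} = z_{b}$. They span an $\Nbb^{J}$--graded algebra $\Vcal(\zeta)$ under the shuffle product
\[
(f*g)(z) = \sum_{A\sqcup B}f(z_{A})\,g(z_{B})\prod_{a\in A,\,b\in B}\zeta_{i(a)i(b)}(z_{a}/z_{b}).
\]
The sum is over all ways of dividing the variables between $f$ and $g$, and $i(a)$ is the colour of $z_{a}$.

\begin{lem}\label{lem:domain}
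Suppose that each $\zeta_{ii}$ has exactly one zero $\rho_{i}$ in $\Cbb^{\times}$, and that $\rho_{i}$ is not a root of unity. Then $\Vcal(\zeta)$ has no zero divisors.
\end{lem}
\begin{proof}
It suffices to consider non-zero homogeneous $f$ and $g$. Introduce independent coloured variables $w_{p}$, with at least as many of each colour as $f$ and $g$ have together. Write $\rho_{p}$ for the number $\rho_{i}$ attached to the colour of $w_{p}$. For a tuple $n = (n_{p})$ of non-negative integers, let $f[n]\in\Cbb(w)$ be the value of $f$ at the union of the sequences
\[
w_{p},\ \rho_{p}w_{p},\ \dots,\ \rho_{p}^{\,n_{p}-1}w_{p}.
\]
This is well-defined because the points are distinct, and we set $f[n] = 0$ if the number of points of some colour is wrong.

A splitting $A\sqcup B$ contributes zero to $(f*g)[n]$ if in some sequence an element of $A$ directly follows an element of $B$. In the remaining splittings, $A$ takes an initial segment of every sequence, and the product of $\zeta$ factors is non-zero. Therefore
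\[
(f*g)[n] = \sum_{n'+n''=n}c_{n',n''}\,f[n']\,\sigma_{n'}\big(g[n'']\big),
\]
where $c_{n',n''}\neq0$ and $\sigma_{n'}$ is the automorphism $w_{p}\mapsto\rho_{p}^{\,n'_{p}}w_{p}$ of $\Cbb(w)$.

We have $f[n']\neq0$ for some tuple $n'$ of zeros and ones, and likewise for $g$. Take $n'$ and $n''$ lexicographically maximal subject to $f[n']\neq0$ and $g[n'']\neq0$. Then the sum for $(f*g)[n'+n'']$ has exactly one non-zero term.
\end{proof}

Now take $J = I$ and $\zeta_{ij}(x) = (x-q_{i}^{-a_{ij}})/(x-1)$. Let $\Scal^{+}\subset\Vcal(\zeta)$ be the subalgebra generated by the one-variable functions $z^{m}$ of each colour, and let $\Scal^{-}$ be its opposite algebra. We use the following construction of Negu\c{t} \cite[\S2--3]{Ne25}, \cite[\S2]{Ne26}. The algebra defined by the relations of $U$, with $C = 1$ and without the $q$-Serre relations, has a quotient with triangular decomposition
\begin{equation}\label{eq:Ubar}
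\Ubar\cong\Scal^{-}\otimes\Cbb[P^{\vee}][h_{i,r}]\otimes\Scal^{+},
\end{equation}
in which $x^{\pm}_{i,m}$ corresponds to $z^{m}\in\Scal^{\pm}$ of colour $i$. (Those references only include the $k_{i}$. One adjoins the other $q^{h}$ using the $Q$--grading.)

The $q$-Serre relations hold in $\Scal^{\pm}$, since after clearing denominators they become the combinatorial identity of \cite{DJ00}. So $\Ubar$ is a quotient of $U$. By (\ref{eq:Ubar}) it has a Verma module for every character of $\Cbb[P^{\vee}][h_{i,r}]$. Hence every $V(\lambda,\Pcal)$ factors through $\Ubar$, and so does $\varepsilon$.

\begin{prop}\label{prop:units}
Every unit of $\Ubar\otimes\Ubar$ has the form $c\,q^{h}\otimes q^{h'}$, with $c\in\Cbb^{\times}$ and $h,h'\in P^{\vee}$.
\end{prop}
\begin{proof}
Filter $\Ubar\otimes\Ubar$ by placing each $x^{\pm}_{i,m}$ in degree $1$ and the other generators in degree $0$. In the associated graded algebra, the $x^{+}_{i,m}$ commute with the $x^{-}_{j,l}$. By (\ref{eq:Ubar}) this algebra is obtained from
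\[
\Scal = \Scal^{-}\otimes\Scal^{+}\otimes\Scal^{-}\otimes\Scal^{+}
\]
in two stages. First we adjoin two copies of the $h_{i,r}$, which act by commuting derivations. Then we adjoin $P^{\vee}\times P^{\vee}$, which acts by automorphisms.

The algebra $\Scal$ embeds in a shuffle algebra whose colours form four copies of $I$. The factors between different copies equal $1$, and in the two opposite algebras $\zeta_{ij}(x)$ is replaced by $\zeta_{ji}(x^{-1})$. Every $\rho_{i}$ is $q_{i}^{\pm2}$, so $\Scal$ is a domain by Lemma \ref{lem:domain}. Differential polynomial rings and skew Laurent rings over a domain are domains, and thus so is the associated graded algebra.

Filtration degrees therefore add under multiplication. A unit and its inverse must then both lie in degree zero. This part is a polynomial ring over $\Cbb[P^{\vee}\times P^{\vee}]$, whose units are as claimed.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:toroidal}}

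\begin{proof}[Proof of Theorem \ref{thm:main}]
In finite type, $U$ is a quantum affine algebra \cite{Be94,Da15} and has the Drinfeld-Jimbo coproduct. Conversely, let $\Delta$ be a counital coproduct on $U$, with counit $\eta$.

We first reduce to the case $\eta = \varepsilon$. Conjugation by $k_{i}$ shows that $\eta(x^{\pm}_{i,m}) = 0$. The relation for $[x^{+}_{i,m},x^{-}_{i,l}]$ then shows that $\eta(h_{i,r}) = 0$, and that $c = \eta(C)$ and $c_{i} = \eta(k_{i})$ lie in $\{\pm1\}$. There is an automorphism $\vartheta$ of $U$ given by
\begin{gather*}
q^{h}\mapsto\eta(q^{h})^{-1}q^{h},\qquad C\mapsto cC,\qquad h_{i,r}\mapsto c^{\frac{r-|r|}{2}}h_{i,r},
\\
x^{+}_{i,m}\mapsto c_{i}\,x^{+}_{i,m},\qquad x^{-}_{i,m}\mapsto c^{m}x^{-}_{i,m},
\end{gather*}
and it satisfies $\eta\vartheta = \varepsilon$. We replace $\Delta$ by $(\vartheta^{-1}\otimes\vartheta^{-1})\Delta\vartheta$, whose counit is $\varepsilon$.

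Let $\overline{\Delta}$ be the composition of $\Delta$ with the projection to $\Ubar\otimes\Ubar$. The elements $\overline{\Delta}(q^{h})$ and $\overline{\Delta}(C)$ are units. Proposition \ref{prop:units} and the counit axiom give
\begin{equation}\label{eq:grouplike}
\overline{\Delta}(q^{h}) = q^{h}\otimes q^{h},\qquad\overline{\Delta}(C) = 1.
\end{equation}
Conjugation by the $q^{h}$ separates the elements of $Q$. So $\overline{\Delta}(x)$ has total weight $\gamma$ for every $x\in U_{\gamma}$.

For $x\in U'_{\gamma}$, let $\Delta_{\beta}(x)$ be the component of $\Delta(x)$ in $U_{\gamma-\beta}\otimes U_{\beta}$. The components of any other total weight vanish in $\Ubar\otimes\Ubar$, and so act by zero on a tensor product of irreducible modules. Thus the $\Delta_{\beta}$ form a topological coproduct on the class of irreducibles in $\Oaff$.

Each $\Delta(h_{j,1})$ has only finitely many components, and $I$ is finite. By Theorem \ref{thm:roots} there are only finitely many real roots, so $\s$ is of finite type.
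\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:toroidal}]
Let $\Delta$ be a counital coproduct on $U'$ that respects the horizontal grading. The automorphism $\vartheta$ makes sense on $U'$ and preserves this grading, so we may again assume that the counit is $\varepsilon$. As above, (\ref{eq:grouplike}) holds for $C$ and the $k_{i}$.

Take $x\in U'_{\gamma}$. A component of $\overline{\Delta}(x)$ of total weight $\gamma'$ must satisfy $(\gamma'-\gamma)(\alpha_{i}^{\vee}) = 0$ for all $i$, so $\gamma'-\gamma$ is a multiple of the null root. Its coefficient of $\alpha_{0}$ is zero by assumption, and hence $\gamma' = \gamma$. The rest of the previous proof now applies without change.

In untwisted types, $\Utor$ has an anti-involution $\psi$ over $\Qbb(q)$ that exchanges the horizontal and vertical gradings \cite[\S4--5]{La25}. If $\Delta$ respected the vertical grading, then $(\psi\otimes\psi)\Delta\psi$ would be a counital coproduct respecting the horizontal one.
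\end{proof}

\section{\texorpdfstring{$q$}{q}-characters}\label{sec:qchar}

\subsection{Main result}

Let $\Delta$ be a topological coproduct on a class $\Ccal$ that is closed under the resulting tensor product. For example, we may take $\Ccal = \Oaff$.

\begin{thm}\label{thm:qchar}
The homomorphisms $m = m_{i}$ and $m' = m'_{i}$ of Theorem \ref{thm:drinfeld} are independent of $i$, and vanish on $Q$. If $V,V'\in\Ccal$ have their weights in $\lambda+Q$ and $\lambda'+Q$ respectively, then
\[
\chi_{q}(V\otimes V') = \chi_{q}\big(V_{q^{m(\lambda')}}\big)\cdot\chi_{q}\big(V'_{q^{m'(\lambda)}}\big).
\]
\end{thm}

\begin{rmk}
The forms $m$ and $m'$ are given by elements $h,h'\in P^{\vee}$ on which every root vanishes, so $q^{h}$ and $q^{h'}$ are central in $U$. Suppose that $\Ccal = \Oaff$. In each $\Delta_{\beta}(x)$, replace a term $y\otimes y'$ of vertical bidegree $(r,r')$ by $q^{-r'h'}y\otimes q^{-rh}y'$. This produces a topological coproduct with $m = m' = 0$. Its product on the Grothendieck group is the fusion product of \cite{H05}, since $\chi_{q}$ is injective and is multiplicative for both. Reversing the twist shows that all of the shifts allowed by the theorem do occur.
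\end{rmk}

\subsection{Proof of Theorem \ref{thm:qchar}}

The operators $\Delta(x)$ preserve tensor products of submodules. Moreover, only finitely many composition factors of $V$ and $V'$ contribute to a given weight space of $V\otimes V'$. Therefore
\begin{equation}\label{eq:bilinear}
\chi_{q}(V\otimes V') = \sum_{L,L'}[V:L]\,[V':L']\;\chi_{q}(L\otimes L'),
\end{equation}
where $L$ and $L'$ run over the irreducibles. So the left hand side is a bilinear function of $\chi_{q}(V)$ and $\chi_{q}(V')$, and it respects infinite sums that are finite in each weight. We compute it on products of fundamental modules, then constrain the shifts, and finally pass to the general case.

\medskip\noindent\textbf{Step 1.}
Given $(\lambda,\Pcal)$, factor the Drinfeld polynomials into linear terms $1-a_{s}z$ of colour $i(s)$, and write $\lambda = \nu+\sum_{s}\Lambda_{i(s)}$ with $\nu\in P_{0}$. Let $\Cbb_{\nu}$ be the one dimensional module of weight $\nu$, and put
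\[
E(\lambda,\Pcal) = \chi_{q}(\Cbb_{\nu})\prod_{s}\chi_{q}\big(V_{i(s)}(a_{s})\big).
\]
Let $M(a)$ be an iterated tensor product, with any bracketing, of fundamental modules $V_{i(s)}(a_{s})$ and one dimensional modules. By Theorem \ref{thm:drinfeld} its Drinfeld polynomials $\Pcal$ have linear factors $1-q^{n_{s}}a_{s}z$, for integers $n_{s}$ that do not depend on $a$. We claim that
\[
\chi_{q}(M(a)) = E(\lambda,\Pcal),
\]
where $\lambda$ is the top weight of $M(a)$.

By Lemma \ref{lem:generic}, we have $E(\lambda,\Pcal) = \chi_{q}(V(\lambda,\Pcal))$ for a Zariski dense set of $a$. For these values, $V(\lambda,\Pcal)$ is a subquotient of $M(a)$ with the same weight multiplicities, so the claim holds. Now a $q$-character is determined by the traces of elements of $U^{0}$ on the weight spaces. For both sides of the claim, these traces are Laurent polynomials in $a$. Hence the claim holds for all $a$.

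In particular every $E(\lambda,\Pcal)$ is the $q$-character of some $M(a)$, and a tensor product of two such modules is again of this form. By (\ref{eq:bilinear}) and Theorem \ref{thm:drinfeld}, if $\chi_{q}(V) = E(\lambda,\Pcal)$ and $\chi_{q}(V') = E(\lambda',\Pcal')$ then
\begin{equation}\label{eq:standard}
\chi_{q}(V\otimes V') = E\Big(\lambda,\big(P_{i}(q^{m_{i}(\lambda')}z)\big)_{i}\Big)\cdot E\Big(\lambda',\big(P'_{i}(q^{m'_{i}(\lambda)}z)\big)_{i}\Big).
\end{equation}

\medskip\noindent\textbf{Step 2.}
Fix $i\in I$. Take $M\in\Ccal$ with $\chi_{q}(M) = E(\lambda,\Pcal)$, where $\lambda = 2\Lambda_{i}$ and $P_{i}$ is a string of length two. By Lemma \ref{lem:hankel}, the weight $\lambda-\alpha_{i}$ has multiplicity two in $M$ and one in $V(\lambda,\Pcal)$. So $M$ has exactly one composition factor of top weight $\lambda-\alpha_{i}$, say $L = V(\lambda-\alpha_{i},\Pcal^{L})$. Note that $\deg P^{L}_{j} = -a_{ji}$ for $j\neq i$.

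Let $V' = V(\lambda',\Pcal')$, where $\lambda'\in\Lambda_{l}+P_{0}$ for some $l\in I$, and $P'_{l}(z) = 1-bz$. As $\Pcal$ only involves the colour $i$, equation (\ref{eq:standard}) reads
\[
\chi_{q}(M\otimes V') = \chi_{q}\big(M_{q^{m_{i}(\lambda')}}\big)\cdot\chi_{q}\big(V'_{q^{m'_{l}(\lambda)}}\big).
\]
For $b$ outside a countable set, Lemma \ref{lem:generic} applies to the product of the second factor with each composition factor of the first. Then $M\otimes V'$ has exactly one composition factor of top weight $\lambda+\lambda'-\alpha_{i}$, and its Drinfeld polynomials are
\[
P^{L}_{j}\big(q^{m_{i}(\lambda')}z\big)\,P'_{j}\big(q^{m'_{l}(\lambda)}z\big)\qquad(j\in I).
\]
On the other hand, $L\otimes V'$ is a subquotient of $M\otimes V'$. By Theorem \ref{thm:drinfeld}, the same polynomials must therefore equal
\[
P^{L}_{j}\big(q^{m_{j}(\lambda')}z\big)\,P'_{j}\big(q^{m'_{l}(\lambda-\alpha_{i})}z\big)\qquad(j\in I).
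\]

Comparing the roots that depend on $b$ gives $m'_{l}(\alpha_{i}) = 0$. Now compare the other roots. If $j$ is adjacent to $i$, then the non-empty finite set of roots of $P^{L}_{j}$ is stable under multiplication by $q^{m_{j}(\lambda')-m_{i}(\lambda')}$. Hence $m_{j}(\lambda') = m_{i}(\lambda')$.

These weights $\lambda'$ generate $P$, and the Dynkin diagram is connected. So the $m_{i}$ all coincide, and every $m'_{l}$ vanishes on $Q$. Exchanging the two tensor factors proves the same statements with the roles of $m$ and $m'$ reversed.

\medskip\noindent\textbf{Step 3.}
Equation (\ref{eq:standard}) is now the formula of the theorem, for $q$-characters of the form $E(\lambda,\Pcal)$. Each $E(\lambda,\Pcal)$ equals $\chi_{q}(V(\lambda,\Pcal))$ plus a sum of $q$-characters of irreducibles with strictly lower top weight. So if the weights of $V$ lie in $\lambda+Q$, then $\chi_{q}(V)$ is an integer combination of the $E(\mu,\cdot)$ with $\mu\in\lambda+Q$, and this combination is finite in each weight. The same holds for $V'$. Since $m$ and $m'$ are constant on cosets of $Q$, the theorem follows from (\ref{eq:bilinear}). \qed

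\end{document}
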